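\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Grad}{\bm{\nabla}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title{Optimal Sobolev constants\\ on non-reversible Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Sobolev inequality on possibly non-reversible Finsler manifolds with $\Ric_N\ge K>0$. For $N\in(-\infty,-2]\cup[n,\infty]$ it holds with the Lichnerowicz constant up to the critical exponent $2N/(N-2)$. Our main theorem describes the optimal constant for all $N<0$. When $N<-1$, this is the Lichnerowicz constant up to an exponent $p_N$, a constant of Hardy type from an exponent $q_N>p_N$ on, and strictly larger than both in between. We have $p_N=2N/(N-2)$ precisely when $N\le-3$. For $-3<N<-1$ the sharp inequality survives beyond the critical exponent, and we identify $p_N$ by matching two separatrices of a planar vector field.
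\end{abstract}

\section{Introduction}

This article is concerned with the best constant $C$ in the Sobolev inequality
\begin{equation}\label{eq:S}
\Phi_p(f):=\frac{\|f\|_{L^p}^2-\|f\|_{L^2}^2}{p-2}\le C\int_M F^2(\Grad f)\,d\fm,\qquad p\ge1,
\end{equation}
on an $n$-dimensional Finsler manifold $(M,F)$ with a probability measure $\fm$ such that $\Ric_N\ge K>0$. The metric may be \emph{non-reversible}. For $p<2$, \eqref{eq:S} is also called the \emph{Beckner inequality}, and its limit at $p=2$ is the logarithmic Sobolev inequality. The natural candidate for $C$ is the \emph{Lichnerowicz constant}
\[ C_L:=\frac{N-1}{KN}. \]

For $N\ge n$, the inequality with $C=C_L$ holds up to $p=2N/(N-2)$ on weighted Riemannian manifolds (see \cite{BGL}) and on reversible Finsler manifolds (Cavalletti--Mondino \cite{CM}). In the non-reversible case, Ohta \cite{Ofunc} proved it for $p\le2(N+1)/N$, and slightly beyond, by a nonlinear $\Gamma$-calculus. We refer to \cite{Obook} for this method, and to Krist\'aly \cite{Kr} for recent results under $\Ric_N\ge0$.

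The case $N<0$ is less understood. The inequality for $p=1$ is in \cite{Ofunc}, and E.~Milman \cite{Mi} found the one-dimensional model space and its spectral gap. On weighted Riemannian manifolds, Gentil--Zugmeyer \cite{GZ} obtained $C=C_L$ for $N<-2$ and $p\le(2N^2+1)/(N-1)^2$; their method gives no $p>1$ when $-2\le N<0$. On the model space itself, an inequality of Bakry--Gentil--Scheffer \cite{BGS} for Cauchy measures reaches $p=2N/(N-2)$ when $N\le-2$. There is a second obstruction for $N<0$, which comes from infinity and forces $C$ to be at least
\[ C_H(p):=\frac{4}{K(1-N)(2-p)}. \]
The constants $C_L$ and $C_H(p)$ agree at $p_*:=2(N^2+1)/(N-1)^2$. One may therefore expect $C_L$ to be valid exactly up to $2N/(N-2)$, or else exactly up to $p_*$. We will see that the first guess is right for $N\le-3$, the second for $-1\le N<0$, and neither in between.

The article is arranged as follows. Section~\ref{sc:prel} collects what we need from Finsler geometry. In Section~\ref{sc:Sobo} we reduce \eqref{eq:S} to the model spaces with no loss from the non-reversibility. Known one-dimensional inequalities then give $C=C_L$ for
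\[ 1\le p\le\frac{2N}{N-2},\qquad N\in(-\infty,-2]\cup[n,\infty] \]
(Theorem~\ref{th:Sobo}). Section~\ref{sc:neg} contains our main result, Theorem~\ref{th:main}, on the optimal constant $C(p)$ for $N<0$. For $N<-1$ it provides exponents $1<p_N<p_*<q_N\le2N/(N-1)$ such that
\[ \begin{array}{ll}
C(p)=C_L & \text{for } 1\le p\le p_N,\\[2pt]
C(p)>\max\{C_L,C_H(p)\} & \text{for } p_N<p<q_N,\\[2pt]
C(p)=C_H(p) & \text{for } q_N\le p<2,
\end{array} \]
and it determines $p_N$. The most delicate case $-3<N<-1$ is treated in Section~\ref{sc:mid}. There $p_N$ is characterized by an ordinary differential equation, and we have no closed formula for it. Section~\ref{sc:prob} lists what remains open.

\section{Preliminaries for Finsler geometry}\label{sc:prel}

Throughout, $(M,F)$ is a connected, forward and backward complete $\mathcal C^\infty$-Finsler manifold without boundary, of dimension $n\ge2$, and $\fm$ is a positive $\mathcal C^\infty$-measure with $\fm(M)=1$. We always take $K>0$ and $N\in(-\infty,0)\cup[n,\infty]$. Neither compactness nor a bound on $F(-v)/F(v)$ is assumed. See \cite{Obook} for the background.

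\subsection{Weighted Ricci curvature}

The gradient $\Grad f$ is the Legendre transform of $Df$, so that $F(\Grad f)=\sup_{F(v)=1}Df(v)$. Along a unit speed geodesic $\gamma$ we thus have $(f\circ\gamma)'\le F(\Grad f)$, whereas $-(f\circ\gamma)'$ may exceed $F(\Grad f)$. We consider \eqref{eq:S} for $f\in H^1_{\mathrm{loc}}(M)\cap L^2(M)$, and $\Phi_2$ means $\lim_{p\uparrow2}\Phi_p$.

Let $\gamma$ be the geodesic with $\dot\gamma(0)=v\neq0$. Write $\fm=\e^{-\Psi}\vol_{g_{\dot\gamma}}$ along $\gamma$, where $g_{\dot\gamma}$ is the fundamental tensor. Following \cite{Oint}, we put
\[ \Ric_N(v):=\Ric(v)+\Psi''(0)-\frac{\Psi'(0)^2}{N-n}, \]
with limits taken for $N=n,\infty$. The condition $\Ric_N\ge K$ means $\Ric_N(v)\ge KF^2(v)$ for all $v$. Scaling $F$ does not change the product $CK$. In the proofs we therefore assume $K=|N-1|$, or $K=1$ if $N=\infty$.

\subsection{Needle decompositions}

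A function $\varphi$ is \emph{$1$-Lipschitz} if $\varphi(y)-\varphi(x)\le d(x,y)$. A \emph{transport ray} is a maximal nonconstant unit speed geodesic along which $\varphi$ increases at unit rate. Let $T$ be the set of points lying on exactly one transport ray. We use Ohta's extension of Klartag's localization \cite{Kl}.

\begin{theorem}[{\cite[Theorems~1.1, 1.2]{Oneedle}}]\label{th:needle}
Assume $\Ric_N\ge K$. Let $\chi$ be bounded and compactly supported with $\int\chi\,d\fm=0$, and let $\varphi$ maximize $\int\chi\varphi\,d\fm$ among $1$-Lipschitz functions. Then $\chi=0$ almost everywhere outside $T$, and $\fm|_T=\int\mu_\gamma\,\fv(d\gamma)$ for a measure $\fv$ on the set of transport rays. For almost every $\gamma$, the probability measure $\mu_\gamma$ has full support on $\gamma$, and its density $\rho$ is continuous and satisfies
\begin{equation}\label{eq:CD}
(\log\rho)''+\frac{((\log\rho)')^2}{N-1}\le-K
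\end{equation}
in the weak sense.
\end{theorem}

\subsection{Model spaces}

Let $\nu$ be the probability measure with density proportional to $\cos^{N-1}x$ on $(-\pi/2,\pi/2)$ if $n\le N<\infty$, to $\e^{-x^2/2}$ on $\R$ if $N=\infty$, and to $\cosh^{N-1}x$ on $\R$ if $N<0$. These densities give equality in \eqref{eq:CD}. Denote by $I(\theta)$ the density of $\nu$ at its $\theta$-quantile. Then $I(0)=I(1)=0$, and $I$ is concave because the density is log-concave.

We recall a standard comparison (cf.\ \cite{Mi}). If a probability density satisfies \eqref{eq:CD} and $J(\theta)$ is its value at the $\theta$-quantile, then
\begin{equation}\label{eq:JI}
J\ge I\quad\text{on }(0,1).
\end{equation}
Indeed, $\Xi:=J^{N/(N-1)}$ satisfies $\Xi''\le-\frac{KN}{N-1}\Xi^{(2-N)/N}$, with equality for $\Xi_0:=I^{N/(N-1)}$. The right hand side is nondecreasing in $\Xi$. On a component of $\{\Xi<\Xi_0\}$, the function $\Xi-\Xi_0$ would be concave and negative with zero boundary values, which is impossible.

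\section{Sobolev inequality}\label{sc:Sobo}

Only the upward crossings of a level of $f$ along a needle are controlled by $F(\Grad f)$. They suffice, because mass is transported forward along every needle.

\begin{lemma}\label{lm:level}
Assume $\Ric_N\ge K$. Let $f\in\mathcal C^\infty(M)$, $s<t$, $0<a\le\fm(\{f\le s\})$ and $0<b\le\fm(\{f\ge t\})$. Then
\[ \int_{\{s<f<t\}}F(\Grad f)\,d\fm\ge(t-s)(a+b)I\Big(\frac a{a+b}\Big). \]
\end{lemma}

\begin{proof}
The right hand side is continuous and, by the concavity of $I$, nondecreasing in $a$ and $b$. Hence we may suppose $a=\fm(E_0)$ and $b=\fm(E_1)$ for compact sets $E_0\subset\{f\le s\}$ and $E_1\subset\{f\ge t\}$. Apply Theorem~\ref{th:needle} to $\chi=b^{-1}1_{E_1}-a^{-1}1_{E_0}$.

By the Kantorovich duality \cite[Theorem~5.10]{Vi}, some coupling of $a^{-1}\fm|_{E_0}$ and $b^{-1}\fm|_{E_1}$ is concentrated on pairs with $\varphi(y)-\varphi(x)=d(x,y)>0$. Almost every such pair lies in $T\times T$, and then $x$ precedes $y$ on a common ray. Consider the part of $\{\varphi\le r\}$ covered by a measurable family of rays. If it contains $y$, then it contains $x$. Consequently, for almost every $\gamma$,
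\begin{equation}\label{eq:order}
b^{-1}\mu_\gamma(E_1\cap\{\varphi\le r\})\le a^{-1}\mu_\gamma(E_0\cap\{\varphi\le r\})
\end{equation}
for all rational, and hence all real, $r$.

Fix such a ray and identify its interior with $(0,1)$ by the distribution function of $\mu_\gamma$. For a regular value $\ell\in(s,t)$ of $f\circ\gamma$, let $U_\ell\subset(0,1)$ be the locally finite set of points where $f\circ\gamma$ crosses $\ell$ upward. Put $\theta:=a/(a+b)$ and
\[ \beta_-:=\max\big(\{0\}\cup(U_\ell\cap(0,\theta])\big),\qquad \beta_+:=\min\big(\{1\}\cup(U_\ell\cap(\theta,1))\big). \]
There is no upward crossing in $(\beta_-,\beta_+)$. So for some $r\in[\beta_-,\beta_+]$, the set $E_0$ misses $(\beta_-,r)$ and $E_1$ misses $(r,\beta_+)$. By \eqref{eq:order},
\[ \frac{\mu_\gamma(E_1)}b\le\frac{\mu_\gamma(E_0\cap(0,r))}a+\frac{\mu_\gamma(E_1\cap(r,1))}b\le\frac{\beta_-}a+\frac{1-\beta_+}b. \]
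Together with \eqref{eq:JI} and the concavity of $I$, this gives
\[ \sum_{\beta\in U_\ell}J(\beta)\ge I(\beta_-)+I(\beta_+)\ge I(\theta)\Big(\frac{\beta_-}\theta+\frac{1-\beta_+}{1-\theta}\Big)\ge(a+b)I(\theta)\frac{\mu_\gamma(E_1)}b. \]
By Sard's theorem and the area formula, the integral of the left hand side over $\ell\in(s,t)$ is $\int_{\{s<f<t\}}((f\circ\gamma)')_+\,d\mu_\gamma$. We conclude by integrating with respect to $\fv$.
\end{proof}

\begin{proposition}[Reduction to the model]\label{pr:red}
Let $p\neq2$. If $\Phi_p(h)\le C\int(h')^2\,d\nu$ for all $h\in H^1(\nu)$, then \eqref{eq:S} holds on every $(M,F,\fm)$ with $\Ric_N\ge K$. For $N<0$ the converse is true in each dimension $n\ge2$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is smooth with finite energy, and let $q$ be its quantile function. For $0<\theta<\theta+\ve<1$, the set $\Omega:=\{q(\theta)<f<q(\theta+\ve)\}$ has measure at most $\ve$. Lemma~\ref{lm:level} with $a=\theta$, $b=1-\theta-\ve$ and the Cauchy--Schwarz inequality yield
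\[ (1-\ve)^2I\Big(\frac\theta{1-\ve}\Big)^2\,\frac{(q(\theta+\ve)-q(\theta))^2}\ve\le\int_\Omega F^2(\Grad f)\,d\fm. \]
Summing over finer and finer partitions of compact subintervals of $(0,1)$, we find $q\in H^1_{\mathrm{loc}}$ and $\int_0^1(Iq')^2\,d\theta\le\int_MF^2(\Grad f)\,d\fm$. The function $h(x):=q(\nu((-\infty,x]))$ has the same law as $f$, and $\int(h')^2\,d\nu=\int_0^1(Iq')^2\,d\theta$. This proves \eqref{eq:S}. A general $f$ of finite energy is approximated by smooth functions, in $L^2$ and in energy, using a partition of unity and mollification. We then pass to the limit, by Fatou's lemma if $p>2$.

For the converse we use a warped product of the type found by Mai \cite{Ma}. On $\R\times\R^{n-1}$ take $g=dx^2+\cosh^2x\,|dy|^2$ and
\[ \Psi=(n-N)\log\cosh x+\psi(y),\qquad\psi(y):=\frac{2-N}2|y|^2. \]
Then $\Ric(\partial_x)=1-n$, and $\Ric(v)=-1-(n-2)\tanh^2x$ for unit vectors $v\perp\partial_x$. Adding $\nabla^2\Psi+d\Psi^{\otimes2}/(n-N)$ gives
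\[ \Ric_N=(1-N)g+\frac{d\psi^{\otimes2}}{n-N}\ge(1-N)g. \]
The coordinate $x$ has law $\nu$ under the normalization of $\e^{-\Psi}\vol_g$, so it suffices to test \eqref{eq:S} on functions of $x$.
\end{proof}

\begin{theorem}[Sobolev inequality]\label{th:Sobo}
Assume $\Ric_N\ge K>0$ for some $N\in(-\infty,-2]\cup[n,\infty]$. Then
\[ \frac{\|f\|_{L^p}^2-\|f\|_{L^2}^2}{p-2}\le\frac{N-1}{KN}\int_MF^2(\Grad f)\,d\fm \]
for all $f\in H^1_{\mathrm{loc}}(M)\cap L^2(M)$ and $1\le p\le2N/(N-2)$. The range is read as $1\le p<\infty$ if $N=2$. If $N=\infty$, the range is $1\le p\le2$ and the constant is $1/K$.
\end{theorem}

\begin{proof}
The inequality for $\nu$ is known. For $2\le N<\infty$ it is the ultraspherical interpolation inequality (see \cite[\S6.8]{BGL}, \cite{DZ}), and for $N=\infty$ it is due to Beckner \cite{Be}. For $N\le-2$, put $y=\sinh x$ and $\beta=(2-N)/2\ge2$. Then $\nu$ is proportional to $(1+y^2)^{-\beta}dy$, and by \cite{BGS} (see also \cite[\S1]{GZ})
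\[ \Phi_p(h)\le\frac1{2(\beta-1)}\int(1+y^2)\Big(\frac{dh}{dy}\Big)^2d\nu\qquad\text{for }1\le p\le2-\frac2\beta. \]
This is the required inequality. Now apply Proposition~\ref{pr:red}, and let $p\uparrow2$ for the case $p=2$.
\end{proof}

\section{Optimal constants for negative $N$}\label{sc:neg}

Fix $K>0$, $N<0$ and $n\ge2$. Let $C(p)\in(0,\infty]$ be the least constant for which \eqref{eq:S} holds on all $n$-dimensional $(M,F,\fm)$ with $\Ric_N\ge K$.

\begin{theorem}[Optimal constants]\label{th:main}
The constant $C(p)$ is independent of $n$, and is infinite for $p\ge2$.
\begin{enumerate}[{\rm(i)}]
\item If $-1\le N<0$, then $C(p)=C_H(p)$ for all $p\in[1,2)$.
\item If $N<-1$, then there are exponents
\[ 1<p_N<\frac{2(N^2+1)}{(N-1)^2}<q_N\le\frac{2N}{N-1} \]
such that $C(p)=C_L$ on $[1,p_N]$, $C(p)=C_H(p)$ on $[q_N,2)$, and $C(p)>\max\{C_L,C_H(p)\}$ on $(p_N,q_N)$.
\item If $N\le-3$, then $p_N=2N/(N-2)$.
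\item If $-3<N<-1$, then $p_N>2N/(N-2)$, and $p_N$ is the largest zero of the function $\omega$ defined in \eqref{eq:omega}.
\end{enumerate}
\end{theorem}

From now on we put $\lambda:=-N$, so that $d\nu=Z^{-1}\cosh^{-\lambda-1}x\,dx$. Let $\Lambda(p)$ be the largest constant such that
\[ \Lambda(p)\,\Phi_p(f)\le\int(f')^2\,d\nu\qquad\text{for all }f\in H^1(\nu). \]
It suffices to consider $f\ge0$. Proposition~\ref{pr:red} gives $C(p)=(1-N)/(K\Lambda(p))$ for $p\ne2$, and the example in its proof gives the inequality $\ge$ also for $p=2$. The constants $C_L$ and $C_H(p)$ correspond to $\Lambda=\lambda$ and to $\Lambda=\Lambda_H(p):=(2-p)(\lambda+1)^2/4$.

\subsection{General bounds}\label{ssc:gen}

Test with $f=\e^{rx}$ and let $r\uparrow(\lambda+1)/2$. This shows $\Lambda(p)\le\Lambda_H(p)$ for $p<2$, and $\Lambda(p)=0$ for $p\ge2$. The generator
\[ \mathcal Lf:=f''-(\lambda+1)\tanh x\,f' \]
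satisfies $\mathcal L\sinh=-\lambda\sinh$. If $\lambda>1$, then $\sinh\in H^1(\nu)$. Testing with $1+\ve h$ for truncations $h$ of $\sinh$ then gives $\Lambda(p)\le\lambda$.

If $\lambda\le1$, put $r=(\lambda+1)/2$ and $\phi=|\sinh x|^r$. For $x\neq0$ we have $\mathcal L\phi+r^2\phi=r(r-1)|\sinh x|^{r-2}\le0$. This positive supersolution yields
\[ \int(f')^2\,d\nu\ge r^2\int(f-f(0))^2\,d\nu\ge r^2\Var_\nu(f), \]
which is the spectral gap of \cite{Mi}. Since $(2-p)\Phi_p\le\Var_\nu$ for $1\le p<2$, Theorem~\ref{th:main}(i) follows.

We assume $\lambda>1$ in the rest of the proof. For $1<p<2$ and $s\ge0$ set
\[ w_p(s):=\frac1{2-p}\Big(s^2-\frac2ps^p+\frac2p-1\Big). \]
Then $w_p\ge0$, $w_p'''(s)=2(p-1)s^{p-3}$, and near $s=1$
\[ w_p(s)=(s-1)^2+\frac{p-1}3(s-1)^3+O((s-1)^4). \]
For nonzero $f\ge0$ and any probability measure,
\begin{equation}\label{eq:min}
\Phi_p(f)=\min_{c>0}\int c^2w_p(f/c),\qquad\text{attained at }c=\|f\|_{L^p}.
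\end{equation}
For the monotonicity of Beckner inequalities in the exponent, see also \cite{LLWW}. We need a version with a remainder.

\begin{lemma}\label{lm:mono}
Let $1<q<p<2$ and $a:=(p-1)/(q-1)$. There is a function $H\ge0$ on $[-1,\infty)$, bounded below by a positive multiple of $y^4$ on each bounded interval, with the following property. For every nonzero $f\ge0$ in $L^2(\nu)$, some $c>0$ with $|c-1|\le\|f-1\|_{L^p}$ satisfies
\[ \Phi_p\big(f+(a-1)c\big)\ge\Phi_q(f)+\int c^2H(f/c-1)\,d\nu. \]
In particular, $\Lambda$ is nonincreasing on $[1,2)$.
\end{lemma}

\begin{proof}
Put $H(y):=a^2w_p(1+y/a)-w_q(1+y)$. It vanishes to third order at $0$, and
\[ H'''(y)=2(q-1)\{(1+y/a)^{p-3}-(1+y)^{q-3}\} \]
has the sign of $y$, with $H''''(0)>0$. This gives the bounds on $H$. By continuity we can choose $c>0$ with $\|f+(a-1)c\|_{L^p}=ac$, and the triangle inequality gives the bound on $|c-1|$. Now use \eqref{eq:min}, as an equality for $p$ and as an inequality for $q$. The monotonicity extends to $q=1$ since $\Phi_q(f)$ is continuous in $q$.
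\end{proof}

\subsection{Failure beyond the critical exponent}

\begin{proposition}\label{pr:crit}
If $\lambda\ge3$ and $2\lambda/(\lambda+2)<p<2$, then $\Lambda(p)<\lambda$.
\end{proposition}

\begin{proof}
Put $q:=2\lambda/(\lambda+2)$ and $\beta:=(\lambda+2)/2$. We use the change of variables $\tan t=\sinh x$, which links the model to the one-dimensional Gagliardo--Nirenberg inequality (cf.\ \cite{DELL}). Let $g_0:=\cos^\beta t$ on $[-\pi/2,\pi/2]$, extended by zero, and $g:=fg_0$. We have $d\nu=Z^{-1}\cos^\lambda t\,dt$ and $g_0''/g_0=\beta(\beta-1)\cos^{-2}t-\beta^2$. For $f\ge0$ Lipschitz in $t$, integration by parts gives
\[ Z\Big\{\int\Big(\frac{df}{dx}\Big)^2d\nu-\lambda\Phi_q(f)\Big\}=\int_\R\big((g')^2-\beta^2g^2\big)\,dt+\beta(\beta-1)Z^{1-2/q}\Big(\int_\R g^q\,dt\Big)^{2/q}. \]
The right hand side vanishes at $g_0$, and hence at its translates. For small $b>0$ take
\[ g_b(t):=g_0(t-b)\,\chi\Big(\frac{\pi/2-t}b\Big),\qquad\chi(s):=\min\{1,(s-1)_+\}. \]
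The cut-off acts on an interval of length $3b$, where $g_0(\cdot-b)$ and $g_b$ are $O(b^\beta)$ and their derivatives are $O(b^{\beta-1})$. So the displayed deficit of $f_b:=g_b/g_0$ is $O(b^{2\beta-1})=O(b^{\lambda+1})$.

The functions $f_b$ are uniformly bounded and tend to $1$ pointwise, so the constant $c$ of Lemma~\ref{lm:mono} tends to $1$. In the variable $y=\tan t$ we have $f_b=(\cos b+y\sin b)^\beta$ for $|y|\le1/(4b)$. Comparing the values at $\pm y$, we see that the remainder in Lemma~\ref{lm:mono} is at least a positive multiple of
\[ b^4\int_0^{1/(4b)}y^4(1+y^2)^{-\beta}\,dy. \]
This has order $b^4$ if $\lambda>3$, and order $b^4\log(1/b)$ if $\lambda=3$. In both cases it dominates $b^{\lambda+1}$. Hence $f_b+(a-1)c$ violates the inequality with constant $\lambda$.
\end{proof}

\subsection{Monotone solutions and the Hardy constant}

Let $1<p<2$ and $\alpha:=2/(2-p)$. For $\sigma>0$ we consider
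\begin{equation}\label{eq:EL}
f''-(\lambda+1)\tau f'+\frac{\sigma\alpha}2(f-f^{p-1})=0.
\end{equation}
Here $\tau=\tanh x$, or later $\tau\equiv\pm1$. In every case $\tau'=1-\tau^2$.

\begin{lemma}\label{lm:sol}
If $\Lambda(p)<\sigma\le\lambda$, then \eqref{eq:EL} with $\tau=\tanh x$ has a nonnegative $\mathcal C^2$-solution on a compact interval $[x_0,x_1]$ such that $f'>0$ on $(x_0,x_1)$ and $f'(x_0)=f'(x_1)=0$.
\end{lemma}

\begin{proof}
Let $\Lambda_R$ be the analogue of $\Lambda(p)$ for the normalized restriction of $\nu$ to $[-R,R]$. Rescaling to $[-1,1]$ and using \eqref{eq:min}, we see that $\Lambda_R$ is continuous in $R$. It tends to $\infty$ as $R\to0$ because $(2-p)\Phi_p\le\Var$, and $\Lambda_R<\sigma$ for large $R$. Choose $R$ with $\Lambda_R=\sigma$, and work on $[-R,R]$.

Take a minimizing sequence $f_j\ge0$ with $\|f_j\|_{L^p}=1$. It is bounded in $H^1$, since $\|f\|_{L^2}^2\le\ve\|f'\|_{L^2}^2+C_\ve\|f\|_{L^p}^2$. A subsequence converges weakly and uniformly to some $f$. Suppose $f\equiv1$. Then \eqref{eq:min} with $c=f_j(0)$ gives
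\[ \Phi_p(f_j)\le(1+o(1))\|f_j-f_j(0)\|_{L^2}^2\le\frac{1+o(1)}{\lambda'}\|f_j'\|_{L^2}^2. \]
Here $\lambda'$ is the first eigenvalue of $-\mathcal L$ on $[0,R]$, with the Dirichlet condition at $0$ and the Neumann condition at $R$. Green's formula for its positive eigenfunction and $\sinh$ shows $\lambda'>\lambda\ge\sigma$, a contradiction.

Thus $f$ is a nonconstant minimizer. As $p>1$, it is of class $\mathcal C^2$ and solves \eqref{eq:EL} with $f'(\pm R)=0$. Restrict it to a component of $\{f'\ne0\}$, and reflect if necessary.
\end{proof}

For a positive solution of \eqref{eq:EL} with $f'>0$, we introduce
\[ X:=\frac{\alpha f}{f'},\qquad u:=X'+\tau X, \]
together with the polynomials
\[ A(u):=2(u-1)(u-\alpha),\qquad B(u):=(\lambda-2)u+2(\alpha-\lambda). \]

\begin{lemma}\label{lm:sys}
We have
\begin{equation}\label{eq:sys}
X'=u-\tau X,\qquad u'=\frac{A(u)}X+\tau B(u)-(\lambda-\sigma)X.
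\end{equation}
At a finite right endpoint where $f'=0$, we have $u\to\infty$. At a finite left endpoint $x_0$ where $f'=0$, one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $f(x_0)>0$, $X\to\infty$, and $u\le-cX^2$ near $x_0$ for some $c>0$.
\item $f(x_0)=0$ and $(X,u)\to(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $X'=\alpha-Xf''/f'$ and \eqref{eq:EL} we get
\begin{equation}\label{eq:u}
u=\alpha-\lambda\tau X+W,\qquad W:=\frac\sigma2X^2(1-f^{p-2}).
\end{equation}
Since $(f^{p-2})'=-2f^{p-2}/X$, we have $W'=2W(X'-1)/X+\sigma X$. Differentiating \eqref{eq:u} and eliminating $W$ gives \eqref{eq:sys}.

At an endpoint where $f'=0$, we have $f\neq1$ by uniqueness for \eqref{eq:EL}. The sign of $f''$ then forces $f>1$ at a right endpoint and $f<1$ at a left one. If $f>0$ there, the claims follow from \eqref{eq:u}. If $f(x_0)=0$, multiplying \eqref{eq:EL} by $f'$ and integrating gives $(f')^2\sim\sigma\alpha f^p/p$. Hence $X\to0$ and $u\to\alpha-\alpha p/2=1$.
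\end{proof}

\begin{proposition}\label{pr:Hardy}
We have $\Lambda(p)=\Lambda_H(p)$ for $2\lambda/(\lambda+1)\le p<2$.
\end{proposition}

\begin{proof}
By H\"older's inequality, $\Lambda(p)/(2-p)$ is nondecreasing. So it suffices to treat $p=2\lambda/(\lambda+1)$, where $\alpha=\lambda+1$ and $\sigma:=\Lambda_H(p)=(\lambda+1)/2<\lambda$. Suppose $\Lambda(p)<\sigma$ and take the solution from Lemma~\ref{lm:sol}. Whenever $u=2$, \eqref{eq:sys} reads
\[ u'=-\frac{\lambda-1}{2X}(X^2-4\tau X+4)<0. \]
This is impossible, since $u$ starts below $2$ and tends to $\infty$.
\end{proof}

\section{Beyond the critical exponent}\label{sc:mid}

In this section $1<\lambda<3$ and $\sigma=\lambda$. The equations with $\tau\equiv\pm1$ describe the two ends of the model space. We will show that one solution at each end decides whether $\Lambda(p)=\lambda$.

\subsection{Two separatrices}

Put $p_0:=\max\{1,2\lambda/(\lambda+2)\}$ and let $p\in(p_0,p_*]$. Equivalently,
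\[ \max\Big\{2,\frac{\lambda+2}2\Big\}<\alpha\le\frac{(\lambda+1)^2}{2\lambda}. \]
The polynomial
\[ Q(u):=A(u)+uB(u)=\lambda u^2-2(\lambda+1)u+2\alpha \]
has real roots $u_1\le u_2$, which coincide only for $p=p_*$. We have $Q(1)=B(1)=2\alpha-\lambda-2>0$ and $Q(\alpha)=\alpha B(\alpha)=\lambda\alpha(\alpha-2)>0$, while the vertex $1+1/\lambda$ lies in $(1,2)$. Hence
\[ 1<u_1\le u_2<\alpha,\qquad B>0\ \text{on }[1,\alpha]. \]
Define
\[ Y:=\tau X-u=-X',\qquad\xi:=\frac\tau X,\qquad V(X,u):=uX^{\lambda-2}+2(\alpha-\lambda)\int_1^Xs^{\lambda-3}\,ds. \]
Then $\partial_uV=X^{\lambda-2}$ and $\partial_XV=B(u)X^{\lambda-3}$. Along solutions of \eqref{eq:sys},
\begin{align}
u'&=\frac{Q+BY}X,& Y'+\Big(\tau+\frac BX\Big)Y&=(1-\tau^2)X-\frac QX,\label{eq:uY}\\
V'&=QX^{\lambda-3},& \xi'&=\frac{1-u\xi}X.\label{eq:Vxi}
\end{align}
It is essential that $\tau$ does not appear in \eqref{eq:Vxi}.

Put $\kappa:=\lambda\alpha/2$ and $G(s):=\kappa(s-s^{p-1})$. The number $r:=\alpha/u_2$ is the smaller root of $r(\lambda+1-r)=\kappa$. It satisfies $1<r\le(\lambda+1)/2<\lambda$, with $r=(\lambda+1)/2$ only for $p=p_*$. We also fix $\delta$ with
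\begin{equation}\label{eq:delta}
\max\{0,2-\lambda\}<\delta<\frac{3-\lambda}2.
\end{equation}

\begin{lemma}\label{lm:sep}
\begin{enumerate}[{\rm(i)}]
\item For $\tau\equiv-1$, \eqref{eq:EL} has an increasing solution $f_-$ on a half-line, which starts with $f_-=f_-'=0$ and tends to $1$. Its orbit is a graph $u=u_-(X)$ over $(0,\infty)$, with $u_-(0+)=1$ and $-X<u_-<1$.
\item For $\tau\equiv1$, \eqref{eq:EL} has an increasing solution $f_+$ on $\R$ with $f_+(-\infty)=1$ and $f_+'/f_+<r$. Its orbit is a graph $u=u_+(X)$ over $(u_2,\infty)$, with $u_+(u_2+)=u_2$ and $u_+<u_2$. If $p<p_*$, then there is $X_*>u_2$ such that $u_+-u_1$ has the sign of $X_*-X$.
\item As $X\to\infty$, both $u_\pm$ and $X\,du_\pm/dX$ are $O(X^\delta)$, and $V(X,u_\pm(X))$ has a finite limit $V_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $k(s):=G(s)/(s-1)$ increases from $0$ to $\kappa$, with $k(1)=\lambda$. Where $f-1$ has the sign of $\tau$, the quotient $\eta:=f'/|f-1|$ satisfies
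\begin{equation}\label{eq:eta}
\eta'=-\tau\{(\eta-1)(\eta-\lambda)+k(f)-\lambda\}.
\end{equation}

(i) Solve $dE/ds=-(\lambda+1)\sqrt{2E_+}-G(s)$ with $E(0)=0$. Since $G<0$ on $(0,1)$, we have $E>0$ there, and $E\sim\kappa s^p/p$ at $0$. As $p<2$, the equation $f'=\sqrt{2E(f)}$ has a solution $f_-$ leaving $0$ at a finite time. By \eqref{eq:eta}, $\eta$ stays in $(0,1)$, and $f_-\to1$, $\eta\to1$ as $x\to\infty$.

The orbit starts at $(0,1)$ by Lemma~\ref{lm:sys}. Since $u'<0$ whenever $u\in[1,\alpha]$, we have $u<1$. Then $Q>0$, and \eqref{eq:uY} keeps $Y$ negative. Thus $X$ increases from $0$ to $\infty$.

(ii) For $f>1$ we have $\eta'<0$ at $\eta=1$ and $\eta'>0$ at $\eta=r$. Among the initial data $f(0)=2$, $\eta(0)\in[1,r]$, those for which $\eta$ exits through $1$ and through $r$ form disjoint, nonempty, relatively open sets. So some solution $f_+$ has $1<\eta<r$ for $x\ge0$, and the same signs give this for $x\le0$. It follows that $f_+(\infty)=\infty$ and $f_+(-\infty)=1$, and \eqref{eq:eta} gives $\eta(-\infty)=1$.

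The function $\zeta:=f_+'/f_+\in(0,r)$ satisfies
\begin{equation}\label{eq:zeta}
\begin{split}
\zeta'&=-(r-\zeta)(\lambda+1-r-\zeta)+\kappa f_+^{p-2},\\
\zeta''&=(\lambda+1-2\zeta)\zeta'-(2-p)\kappa f_+^{p-2}\zeta.
\end{split}
\end{equation}
The first equation forces $\zeta\to r$ and $\zeta'\to0$ as $x\to\infty$. By the second, if $\zeta'\le0$ at some point, then $\zeta'<0$ afterwards, which is impossible. So $X=\alpha/\zeta$ decreases from $\infty$ to $u_2$, $Y>0$, and $u\to u_2$.

By \eqref{eq:uY}, the levels in $\{u_1\}\cup[u_2,\alpha]$ can only be crossed upward. Hence $u<u_2$. Moreover, $u$ cannot remain in $[u_1,u_2]$ as $x\to-\infty$, since $u'=A/X+B$ would be bounded below by a positive constant. This gives $X_*$.

(iii) In both cases $f''/f'=\tau(\lambda+1-k/\eta)\to\tau$ as $f\to1$, that is, $u/X\to0$ as $X\to\infty$. Therefore
\begin{equation}\label{eq:Abel}
X\frac{du}{dX}=\frac{A(u)+\tau XB(u)}{u-\tau X}=(2-\lambda+o(1))u+O(1).
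\end{equation}
Gronwall's lemma gives the growth bounds. Finally, $dV/dX=QX^{\lambda-3}/(u-\tau X)=O(X^{2\delta+\lambda-4})$ is integrable by \eqref{eq:delta}.
\end{proof}

The graphs of $u_\pm$ are separatrices of the polynomial vector fields
\[ \big(X(u-\tau X),\ A(u)+\tau XB(u)\big),\qquad\tau=\pm1. \]
The point $(0,1)$ is a saddle with eigenvalues $1$ and $-2(\alpha-1)$, and $u_-$ is a branch of its unstable curve. At $(u_2,u_2)$ there is one negative eigenvalue, with eigenvector of negative slope. The other eigenvalue is nonnegative, with eigenvector of positive slope. So $u_+$ is a branch of the stable curve, or of the strong stable curve if $p=p_*$. In particular $u_\pm$ are unique, and we can define
\begin{equation}\label{eq:omega}
\omega(p):=\lim_{X\to\infty}X^{\lambda-2}\{u_+(X)-u_-(X)\}=V_+-V_-,\qquad p_0<p\le p_*.
\end{equation}

\subsection{A criterion for the sharp inequality}

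\begin{proposition}\label{pr:suff}
If $p_0<p<p_*$ and $\omega(p)\ge0$, then $\Lambda(p)=\lambda$.
\end{proposition}

\begin{proof}
Suppose $\Lambda(p)<\lambda$ and take the solution from Lemma~\ref{lm:sol}, with $\tau=\tanh x$. By Lemma~\ref{lm:sys} there is a first time $x_*$ at which $u=u_1$.

\emph{Step 1: $x_*>0$ and $X(x_*)\ge X_*$.}
Since $u'(x_*)\ge0$, we have $Y(x_*)\ge0$. If $Y(x_*)=0$, then \eqref{eq:uY} gives $u'(x_*)=0<u''(x_*)$, contrary to the choice of $x_*$. So $Y(x_*)>0$, and in particular $\tau(x_*)>0$. By \eqref{eq:uY}, $Y$ stays positive as long as $u\in[u_1,u_2]$. Hence $u$ does not return to $u_1$ before the first time $x^*$ at which $u=u_2$. On $[x_*,x^*]$ the function $X$ decreases, and $X(x^*)>u_2$.

At a point of $(x_*,x^*)$ where $u=u_+(X)$, we have
\[ \frac{du}{dX}=-\frac BX+\frac{|Q|}{X(\tau X-u)}>-\frac BX+\frac{|Q|}{X(X-u)}=\frac{du_+}{dX}. \]
So $u-u_+(X)$ has negative derivative in $x$ at each of its zeros in $(x_*,x^*)$. It is positive at $x^*$, and hence on $(x_*,x^*]$. Thus $u_1\ge u_+(X(x_*))$, which means $X(x_*)\ge X_*$.

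\emph{Step 2: comparison of $V$.}
By Step 1, $0<\xi(x_*)<1/X_*$. On $(x_0,x_*]$ we have $u\le u_1<X_*$, so $\xi'>0$ whenever $0\le\xi\le1/X_*$. Therefore
\begin{equation}\label{eq:xi}
\xi<1/X_*<1\quad\text{on }(x_0,x_*].
\end{equation}
For $0\ne\xi\le1/X_*$, put $\bar X:=1/|\xi|$ and $\bar u:=u_\pm(\bar X)$, the sign being that of $\xi$. Set $V_0(\xi):=V(\bar X,\bar u)$. Lemma~\ref{lm:sep} gives $1-\bar u\xi>0$, and $\bar u<u_1$ for $\xi<1/X_*$. By \eqref{eq:Vxi} and $\omega\ge0$, the function $V_0$ is strictly increasing, with a jump of size $\omega$ at $0$.

Observe that
\[ B(u)X^{\lambda-2}=(\lambda-2)V+2(\alpha-\lambda). \]
Let $\mathcal J$ be the interval of values of $V$ on which this affine function is positive, and let $\Theta$ be a primitive of its reciprocal on $\mathcal J$. We have $V_0(\xi)\in\mathcal J$ for $\xi$ near $-\infty$ and for $\xi=1/X_*$. So $\mathcal J$ contains the range of $V_0$, as well as $V_\pm$ and $V(x_*)$.

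We claim that
\begin{equation}\label{eq:claim}
V(x)>V_0(\xi(x))\qquad\text{for }x\in(x_0,x_*]\setminus\{0\}.
\end{equation}
This holds at $x_*$, because $V(x_*)\ge V(X_*,u_1)=V_0(1/X_*)$. Consider any $x<x_*$ at which it holds. Since $V'>0$ on $(x_0,x_*)$, we have $V(x)\in\mathcal J$. From $X=|\tau|\bar X<\bar X$ and $B(\bar u)>0$ we get $V(X,\bar u)<V(\bar X,\bar u)<V(X,u)$. Hence $\bar u<u<u_1$.

The affine functions $B(s)$ and $1-s\xi$ are positive on $[\bar u,u_1]$. In
\[ R(s):=\frac{Q(s)}{B(s)(1-s\xi)}=\lambda\,\frac{u_2-s}{B(s)}\cdot\frac{u_1-s}{1-s\xi}, \]
both fractions are positive and decreasing on $[\bar u,u_1)$, because $B(u_2)>0$ and $1-u_1\xi>0$. By \eqref{eq:Vxi},
\[ \big\{\Theta(V)-\Theta(V_0(\xi))\big\}'=\xi'\,\{R(u)-R(\bar u)\}<0. \]
So the difference in braces grows as $x$ decreases. When $x$ passes through $0$, the value $V_+$ is replaced by $V_-\le V_+$, and the difference does not drop. This proves \eqref{eq:claim}.

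\emph{Step 3: contradiction at $x_0$.}
In case (a) of Lemma~\ref{lm:sys}, we have $V\to-\infty$ and $\xi\to0$. This contradicts \eqref{eq:claim}.

In case (b), $X\to0$ and $X'\to1$. Then $\xi\to\infty$ if $x_0>0$, and $\xi\to1$ if $x_0=0$. Both contradict \eqref{eq:xi}. If $x_0<0$, then $\bar X\to0$ and $\bar u\to1$, so that
\[ X^{2-\lambda}\{V-V_0(\xi)\}=u-\bar u-B(\bar u)\int_1^{1/|\tau|}s^{\lambda-3}\,ds \]
has a negative limit. This again contradicts \eqref{eq:claim}.
\end{proof}

\begin{proposition}\label{pr:nec}
If $p_0<p<p_*$ and $\omega(p)<0$, then $\Lambda(p)<\lambda$.
\end{proposition}

\begin{proof}
We glue the two solutions. Put $g(z):=f_+(\log z)$ for $z>0$ and $g(0):=1$. For $z<0$ put $g(z):=f_-(-\log|z|)$, where $f_-$ is extended by zero. Then
\begin{equation}\label{eq:g}
z^2g''-\lambda zg'+G(g)=0\qquad(z\neq0).
\end{equation}
We have $\alpha g/g'=|z|X$ and $g''=(g')^2(1-u/\alpha)/g$. As $z\to0$, $X$ grows exponentially in $|x|$, and $d\log(|z|X)/dx=u/X=O(X^{\delta-1})$. Hence $|z|X$ has positive finite limits at $0\pm$. Translating $f_\pm$, we arrange that $g'(0\pm)=1$.

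Write $g=1+z+h$. By Lemma~\ref{lm:sep}(iii), $h''=O(|z|^{-\delta})$ near $0$. So $h'=O(|z|^{1-\delta})$ and $h=O(|z|^{2-\delta})$. Substituting these bounds back, we obtain
\[ h''(z)=1-\alpha^{-1}u_\pm(\alpha/|z|)+O(|z|^{1-2\delta})\qquad(\pm z>0). \]
Since $1-2\delta>\lambda-2$, we get $h''(z)-h''(-z)=-(\alpha^{1-\lambda}\omega+o(1))z^{\lambda-2}$ as $z\downarrow0$. With $c:=\alpha^{1-\lambda}\omega/(\lambda(\lambda-1))<0$, integration gives
\begin{equation}\label{eq:odd}
h'(z)+h'(-z)=-(\lambda c+o(1))z^{\lambda-1},\qquad h(z)-h(-z)=-(c+o(1))z^\lambda.
\end{equation}
At infinity, $h=O(|z|^r)$ and $h'=O(|z|^{r-1})$, where $2r<\lambda+1$.

Our test functions are $f_b(x):=g(b\sinh x)\in H^1(\nu)$. Put $\rho:=b^2+z^2$ and
\[ T_b:=\frac Z{b^{\lambda+1}}\int\{(f_b')^2-\lambda w_p(f_b)\}\,d\nu=\int_\R\{(g')^2\rho^{-\lambda/2}-\lambda w_p(g)\rho^{-\lambda/2-1}\}\,dz. \]
Subtracting $((z+2h)\rho^{-\lambda/2})'$, whose integral is zero, we find
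\[ T_b=\int_\R\Big[(h')^2\rho^{-\lambda/2}-\lambda\{h^2+w_p(g)-(g-1)^2\}\rho^{-\lambda/2-1}\Big]\,dz. \]
The even part of $w_p(g)-(g-1)^2$ is $O(|z|^{4-\delta})$ near $0$. So the even part of the integrand is $O(|z|^{2-2\delta-\lambda})$ near $0$ and $O(|z|^{2r-2-\lambda})$ at infinity, uniformly in $b$. Both bounds are integrable. By dominated convergence, as $b\to0$,
\[ T_b\to T_0:=\lim_{\ve\to0}\int_{|z|>\ve}\big\{L-((z+2h)|z|^{-\lambda})'\big\}\,dz, \]
where $L:=(g')^2|z|^{-\lambda}-\lambda w_p(g)|z|^{-\lambda-2}$.

We compute $T_0$ by a Pohozaev identity. By \eqref{eq:g} and $\lambda w_p'=2G$, the function
\[ P:=z\{(g')^2|z|^{-\lambda}+\lambda w_p(g)|z|^{-\lambda-2}\} \]
satisfies $P'=(\lambda+1)L$, and it vanishes at $\pm\infty$. From \eqref{eq:odd} and $2-2\delta>\lambda-1$ we get
\[ P(\ve)-P(-\ve)=2(\lambda+1)\ve^{1-\lambda}-4\lambda c+o(1). \]
Therefore
\[ T_0=\lim_{\ve\to0}\Big\{-\frac{P(\ve)-P(-\ve)}{\lambda+1}+\frac{2\ve+2h(\ve)-2h(-\ve)}{\ve^\lambda}\Big\}=\frac{2(\lambda-1)}{\lambda+1}\,c<0. \]

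It remains to replace $\int w_p(f_b)\,d\nu$ by $\Phi_p(f_b)$. The even part of $g^p-1$ is $O(|z|^{2-\delta})$ near $0$, and $\sinh\in L^2(\nu)$. Hence
\[ e_b:=\int(f_b^p-1)\,d\nu=O(b^{2-\delta})+O(b^{\lambda+1})=O(b^{2-\delta}). \]
Expanding $(1+e_b)^{2/p}$ shows that $\Phi_p(f_b)-\int w_p(f_b)\,d\nu=O(e_b^2)$, which is $o(b^{\lambda+1})$ by \eqref{eq:delta}. Thus $\int(f_b')^2\,d\nu<\lambda\Phi_p(f_b)$ for small $b$.
\end{proof}

\subsection{Location of the threshold}

\begin{lemma}\label{lm:sign}
The function $\omega$ is continuous on $(p_0,p_*]$, positive near $p_0$, and negative at $p_*$.
\end{lemma}

\begin{proof}
\emph{Continuity.}
The unstable and the (strong) stable curves depend continuously on $p$, on compact ranges of $X$. In the coordinates $(1/X,u/X)$, with $\log X$ as time, \eqref{eq:Abel} has an attracting node at the origin, with eigenvalues $-1$ and $1-\lambda$. So $u_\pm/X\to0$ locally uniformly in $p$. The bounds in Lemma~\ref{lm:sep}(iii) are then locally uniform, and $\omega$ is continuous. The same argument gives continuity at $p_0$, where we now describe the separatrices.

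\emph{The value at $p_0$.}
If $\lambda\ge2$, then $\alpha=(\lambda+2)/2$, $u_1=1$ and $V=1+(u-1)X^{\lambda-2}$. The line $u=1$ is invariant, so $u_-\equiv1$ and $V_-=1$. For $\lambda=2$ we have $u_+\equiv2$. For $\lambda>2$, the construction in Lemma~\ref{lm:sep}(ii) applies and gives $1<u_+<u_2$. In both cases $Q(u_+)\le0$, so $V(X,u_+(X))$ is nondecreasing in $X$. Hence $V_+\ge V(u_2,u_2)>1$.

If $\lambda<2$, then $\alpha=2$ and $V=2-(2-u)X^{\lambda-2}$. Now $u_+\equiv2$ and $V_+=2$. The construction of $u_-$ applies with $G(s)=\lambda(s-1)$. Along $u_-$ we have $V<2$, and
\[ \frac d{dX}\log(2-V)=-\frac{2-\lambda u_-}{X(X+u_-)} \]
is integrable at infinity. Hence $V_-<2$. In both cases $\omega(p_0)>0$.

\emph{The value at $p_*$.}
Here $u_1=u_2=u_*:=1+1/\lambda$, $Q=\lambda(u_*-u)^2$, $B(u_*)=B_*:=(\lambda-1)/\lambda$ and $r=(\lambda+1)/2$. By \eqref{eq:zeta}, the function $S:=\zeta'-(2-p)\zeta(r-\zeta)$ satisfies
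\[ S'=(r-\zeta)\{S+(p-1)\zeta'\}. \]
Since $\zeta'>0$ and $S\to0$ as $x\to\infty$, we have $S\le0$. As $X-u_+=\alpha\zeta'/\zeta^2$, this gives the first of the bounds
\[ 0<X-u_+\le2(X/u_*-1),\qquad 0<X+u_-\le X+1. \]
The second is contained in Lemma~\ref{lm:sep}(i). The functions $U_\pm:=(u_*-u_\pm)X^{\lambda-2}$ solve
\[ \frac{dU_\pm}{dX}=B_*X^{\lambda-3}\pm\frac{\lambda X^{1-\lambda}U_\pm^2}{X\mp u_\pm}. \]
For any function $\phi$ of $X$, with primes now denoting $d/dX$, completing the square gives
\begin{align*}
(U_-\phi^2)'&\le B_*X^{\lambda-3}\phi^2+\lambda^{-1}X^{\lambda-1}(X+1)(\phi')^2,\\
(U_+\phi^2)'&\ge B_*X^{\lambda-3}\phi^2-2\lambda^{-1}X^{\lambda-1}(X/u_*-1)(\phi')^2.
\end{align*}
Integrate the first inequality from $1$ with $\phi=1-X^{1-\lambda}$, and the second from $u_*$ with $\phi=1+\lambda(X/u_*)^{1-\lambda}$. Since $U_\pm(\phi^2-1)=O(X^{\delta-1})$, we obtain, as $X\to\infty$,
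\begin{align*}
U_-&\le B_*\int_1^Xs^{\lambda-3}\,ds+o(1),\\
U_+&\ge B_*\int_{u_*}^Xs^{\lambda-3}\,ds+\lambda B_*u_*^{\lambda-2}+o(1).
\end{align*}
Subtracting and substituting $s=u_*/y$, we conclude that
\[ \omega(p_*)=\lim_{X\to\infty}(U_--U_+)\le B_*u_*^{\lambda-2}\Big(\int_1^{u_*}y^{1-\lambda}\,dy-\lambda\Big)<0, \]
because the last integral is at most $1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion and (i) follow from Proposition~\ref{pr:red} and \S\ref{ssc:gen}. Let $\lambda>1$. On $[1,2)$ we know that $\Lambda\le\min\{\lambda,\Lambda_H\}$, that $\Lambda$ is nonincreasing, and that $\Lambda/\Lambda_H$ is nondecreasing. The sets $\{\Lambda=\lambda\}$ and $\{\Lambda=\Lambda_H\}$ are relatively closed, since $\Phi_p(f)$ is continuous in $p$.

If $\lambda\ge3$, then Theorem~\ref{th:Sobo} and Proposition~\ref{pr:crit} show that the first set is $[1,p_N]$ with $p_N=2\lambda/(\lambda+2)<p_*$. If $1<\lambda<3$, then Propositions~\ref{pr:suff} and \ref{pr:nec} show that, on $(p_0,p_*)$, $\Lambda(p)=\lambda$ holds if and only if $\omega(p)\ge0$. By Lemma~\ref{lm:sign}, the first set is then $[1,p_N]$ with $p_0<p_N<p_*$, and $p_N$ is the largest zero of $\omega$. This proves (iii) and (iv).

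By Proposition~\ref{pr:Hardy}, the second set is $[q_N,2)$ with $q_N\le2N/(N-1)$. Finally, $\Lambda(p_*)<\lambda=\Lambda_H(p_*)$ gives $q_N>p_*$, and (ii) follows.
\end{proof}

\begin{remark}\label{rm:window}
The function $(2-p)C(p)$ is nonincreasing. For $N\le-2$, Theorem~\ref{th:Sobo} therefore gives
\[ C_H(p)<C(p)\le\Big(1+\frac1{N(N-2)}\Big)C_H(p)\qquad\text{for }p_N<p<q_N. \]
\end{remark}

\section{Further problems}\label{sc:prob}

\begin{enumerate}[(A)]
\item On $(p_N,q_N)$ we know $C(p)$ only as the one-dimensional quantity $(1-N)/(K\Lambda(p))$, together with bounds such as those in Remark~\ref{rm:window}. Likewise, $q_N$ has only been located in $(p_*,2N/(N-1)]$. A criterion for $q_N$ similar to \eqref{eq:omega} would be desirable.

\item We did not discuss the cases of equality. For $N\ge n$ and $p=2N/(N-2)$, it would be interesting to describe the non-reversible Finsler manifolds that admit a nonconstant extremal function in Theorem~\ref{th:Sobo}.
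\end{enumerate}

\end{document}
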